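\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Qlb}{\bar{\mathbb Q}_\ell}
\newcommand{\on}{\operatorname}
\newcommand{\Aut}{\on{Aut}}
\newcommand{\Bun}{\on{Bun}}
\newcommand{\Bunt}{\widetilde{\on{Bun}}}
\newcommand{\RG}{\on{R\Gamma}}
\newcommand{\Cov}{\on{Cov}}
\newcommand{\Or}{\on{Or}}
\newcommand{\sgn}{\on{sgn}}
\newcommand{\St}{\on{St}}
\newcommand{\pr}{\on{pr}}
\newcommand{\T}{\on{T}}
\newcommand{\HH}{\on{H}}
\newcommand{\iso}{\;\widetilde\to\;}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}

\newtheorem{Lm}{Lemma}
\newtheorem{Th}{Theorem}
\newtheorem{Pp}{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\theoremstyle{definition}
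\newtheorem{Def}{Definition}
\newenvironment{Prf}{\par\noindent{\it Proof }}{\hfill$\square$\par\medskip}
\newcommand{\Step}[1]{\par\smallskip\noindent{\bf Step {#1}}.}
\newcommand{\Sect}[1]{\par\bigskip\medskip\centerline{\scshape #1}\nopagebreak\bigskip}

\begin{document}
\title{Theta-sheaves and families of affine quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of Lysenko's theorem describing the theta-sheaf
on each stratum of the stack of metaplectic bundles on a curve. Locally, each of
the two summands of this sheaf is the odd part of the cohomology of a family of
affine quadrics. The theorem then follows from Poincar\'e duality and a dimension
count. No Fourier transform, Gauss sum or parabolic reduction is used. The same
description gives the Hecke property without the decomposition theorem.
\end{abstract}

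\Sect{1. Introduction}

\noindent
1.1 Since the work of A.~Weil \cite{W}, theta-series have been understood as
automorphic forms on the metaplectic group. For a curve $X$, S.~Lysenko \cite{L}
found the geometric counterpart of the unramified theta-series. It is a perverse
sheaf $\Aut$ on a $\mu_2$-gerbe $\Bunt_G$ over the stack of symplectic bundles $M$
on $X$. The sheaf is defined by intermediate extension, so its fibres are not
visible from the definition. The main result of that paper (\cite{L}, Theorem~1)
determines them: on the stratum $\dim\HH^0(X,M)=i$ it is an explicit local system
of rank one, placed in degree $i-\dim\Bunt_G$.

The proof in \cite{L} first studies the Fourier--Deligne transform of the direct
image under $v\mapsto v\otimes v$, using Gauss sums, equivariant local systems and
an induction for the parity statement. It then transfers the result to the stack
of bundles with a lagrangian subbundle. Finally it descends to $\Bunt_G$, invoking
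the connectedness of spaces of lagrangian subbundles. This last point is delicate
in itself (cf. \cite{CCH}).

\medskip\noindent
1.2 We argue as follows. Locally on $\Bunt_G$, the space $\HH^0(X,M)$ is the
radical of a quadratic form $q$ depending on $M$. Take the compactly supported
cohomology of the quadrics $q=1$, and keep the part that is odd under $v\mapsto -v$.
For one quadric this part is zero or comes from a pair of affine spaces, which
gives at once the degree, the monodromy and the parity statement. The total space
of the projective closures is smooth, because the symplectic group is transitive
on nonzero vectors. So our complex is self-dual, and a dimension count shows that
it is an intermediate extension.

The proof occupies Sect.~3 and 4 and uses no result of \cite{L}. It works in every
characteristic other than 2, including zero, and leaves no sign ambiguity. Sect.~5
is a supplement on the Hecke property. The constant terms and the Satake
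equivalence of \cite{L} are not discussed.

\medskip\noindent
1.3 Several ingredients are borrowed. The presentation of $\HH^0(X,M)$ as an
intersection of two maximal isotropic subspaces is due to Mumford \cite{Mum}; for
symplectic bundles see Mukai (\cite{Muk}, Sect.~5) and Bajravani--Hitching
(\cite{BH}, Sect.~2). Lemma~\ref{codim} rests on the classical lemma of Hopf on
bilinear maps. For stable bundles in characteristic zero its bound is in
(\cite{BH}, Theorem~A). From \cite{L} we keep the orientation coverings and the
idea of combining self-duality with a dimension estimate. An auxiliary third
lagrangian is used, together with Gauss sums, in (\cite{L}, 4.4) and by
Lafforgue--Lysenko (\cite{LL}, 3.2).

The closest result to Proposition~\ref{IC} that we know is Nagel's decomposition
of the cohomology of a quadric bundle (\cite{N}, Sect.~4). It is obtained by the
Radon transform and the decomposition theorem, for families transversal to the
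rank stratification. Our families need not be transversal
(Remark~\ref{sharp}). Using homogeneity to dispense with the Artin--Schreier sheaf
is in the spirit of Laumon \cite{La}. Comparing charts by adding squares is
familiar from the gluing of vanishing cycles \cite{BBDJS}.

\Sect{2. Main results}

\noindent
2.1 {\scshape Notation\ } We work over an algebraically closed field $k$ of
characteristic $\ne 2$. Choose $\sqrt{-1}\in k$, a prime $\ell$ invertible in $k$,
and a square root of the Tate twist. For a $\Qlb$-complex $F$ put
$F\la m\ra=F[m](\frac m2)$. If $F$ carries an involution, $F^-$ is its
anti-invariant summand. For a $\mu_2$-torsor $P$ let $\sgn(P)$ be the rank one
local system attached to the sign character. Points are $k$-points, strata are
reduced, and restrictions are $*$-restrictions.

Besides base change and Poincar\'e duality, we use two standard facts.
\begin{itemize}
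\item[(A)] Let $p:Y\to S$ be the complement of a subbundle in a vector bundle, with
the involution $v\mapsto -v$. Then $(p_!\Qlb)^-=0$. Indeed, $-1$ acts trivially on
the compactly supported cohomology of a vector space.
\item[(B)] Let $F$ be a Verdier self-dual complex on a scheme $Z$, and let
$U\subset Z$ be open. If $F|_U$ is perverse and $F|_{Z-U}$ lies in perverse degrees
$<0$, then $F$ is the intermediate extension of $F|_U$. Intermediate extension is
fully faithful and commutes with shifted smooth pull-back (\cite{BBD}, 1.4, 2.1
and 4.2).
\end{itemize}

\noindent
2.2 Fix $n\ge 1$ and a connected smooth projective curve $X$ with canonical bundle
$\Omega$. Let $\Bun_G$ be the stack of rank $2n$ bundles $M$ on $X$ with a
symplectic form $\wedge^2M\to\Omega$. It is smooth, of dimension denoted $d_G$, and
carries the line bundle $\cA=\det\RG(X,M)$. A point of $\Bunt_G$ is such an $M$
together with a line $\cB$ and an isomorphism $\cB^2\iso\cA_M$.

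Note that $\chi(M)=0$. If $d:V^0\to V^1$ represents $\RG(X,M)$, we identify
$\det\HH^0\otimes(\det\HH^1)^{-1}$ with $\det V^0\otimes(\det V^1)^{-1}$ by
\begin{equation}
\label{det}
\eta\otimes\theta^{-1}\mapsto(\eta\wedge\omega)\otimes(\theta\wedge d\omega)^{-1},
\end{equation}
where $\omega$ is any generator of $\det(V^0/\HH^0)$.

Let ${}_i\Bunt_G$ be the stratum where $\dim\HH^0(X,M)=i$. On it, Serre duality
gives $\cA\iso(\det\HH^0(X,M))^2$. The isomorphisms $\gamma:\cB\iso\det\HH^0(X,M)$
whose square is this identification form a $\mu_2$-torsor $\Cov_i$. Put
${}_i\Aut=\sgn(\Cov_i)$.\footnote{The graded conventions of \cite{L} may change the
identification by a sign depending on $i$. Multiplying $\gamma$ by $\sqrt{-1}$ then
identifies the two coverings.}

Throughout, $\eps$ is $0$ or $1$. Lemmas~\ref{codim} and \ref{chart} will show that
${}_\eps\Bunt_G$ is smooth of pure codimension $\eps$, so the following makes sense.

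\begin{Def}[\cite{L}]
Let $\Aut_\eps$ be the intermediate extension of ${}_\eps\Aut\la d_G-\eps\ra$ to
$\Bunt_G$. The {\it theta-sheaf} is $\Aut=\Aut_0\oplus\Aut_1$. In \cite{L} the two
summands are called $\Aut_g$ and $\Aut_s$.
\end{Def}

\begin{Th}[\cite{L}, Theorem~1]
\label{main}
Let $i\ge 0$. The restriction of $\Aut_\eps$ to ${}_i\Bunt_G$ is zero if
$i\not\equiv\eps\pmod 2$. If $i\equiv\eps\pmod 2$, there is an isomorphism
$$
\Aut_\eps|_{{}_i\Bunt_G}\iso{}_i\Aut\la d_G-i\ra,
$$
which depends only on the choices made in 2.1. In particular,
$\Aut|_{{}_i\Bunt_G}\iso{}_i\Aut\la d_G-i\ra$ for every $i$.
\end{Th}

\Sect{3. Finite-dimensional model}

\noindent
3.1 Let $V$ be a vector bundle of rank $r$ on a scheme $S$ of finite type, with a
symmetric bilinear form $b$. Put $q(v)=b(v,v)$. Let $p:\Sigma(q)\to S$ be the
hypersurface $q=1$ in $V$, with the involution $v\mapsto -v$, and set
$$
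K(q)=(p_!\Qlb)^-\la r-1\ra .
$$

Write $R_s\subset V_s$ for the radical of $b_s$, and $S_i$ for the locus where
$\dim R_s=i$. Over $S_i$ the radicals form a subbundle $R$, and $V/R$ has
orthonormal bases \'etale locally. We call them {\it frames}. The elements of norm
one in $\det(V/R)$ form a $\mu_2$-torsor $\Or_i$ of {\it orientations}. The exterior
product of a frame is an orientation.

\begin{Lm}
\label{fibres}
1) If $r-i$ is even then $K(q)|_{S_i}=0$. If $r-i$ is odd, there is a canonical
isomorphism, compatible with any base change,
$$
\tau_i:K(q)|_{S_i}\iso\sgn(\Or_i)\la -i\ra .
$$
2) Let $q_1$ be the sum of $q$ and $2e$ squares, on $V\oplus\cO^{2e}$. Identify the
orientations of $q$ and $q_1$ by appending the standard basis of $\cO^{2e}$. There
is an isomorphism $\rho:K(q_1)\iso K(q)$ over $S$ that commutes with all the
$\tau_i$.
\end{Lm}
\begin{Prf}
1) Work over $S_i$ and choose a frame. In the corresponding coordinates
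$$
q=z^2+\sum_{j=1}^c(x_j^2+y_j^2)=z^2+\sum_{j=1}^c x_j^+x_j^-,
\qquad x_j^{\pm}=x_j\pm\sqrt{-1}\,y_j,
$$
where $z$ is absent if $r-i$ is even. The open part $x^+\ne 0$ of $\Sigma(q)$ is a
bundle of affine spaces over $S_i\times(\A^c-0)$, since one can solve for $x_j^-$
wherever $x_j^+\ne 0$. By (A) it contributes nothing to $K(q)$.

The closed part $x^+=0$ is empty if $r-i$ is even. Otherwise it is
$\Lambda\sqcup(-\Lambda)$, where
$$
\Lambda=\{x^+=0,\ z=1\}
$$
is a bundle of affine spaces of dimension $i+c=(r+i-1)/2$. Restriction to $\Lambda$
followed by the trace map is therefore an isomorphism
$K(q)|_{S_i}\iso\Qlb\la -i\ra$.

This construction applies to the universal frame, so the isomorphism is a locally
constant function of the frame. As the special orthogonal group is connected, it
depends only on the orientation. Replacing the frame by its negative reverses the
orientation, because $r-i$ is odd. It also exchanges $\Lambda$ and $-\Lambda$, hence
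changes the sign of the isomorphism. This defines $\tau_i$.

\smallskip\noindent
2) Impose $x_j^+=0$ on the $e$ new pairs of coordinates. This cuts out
$\Sigma(q)\times\A^e$ in $\Sigma(q_1)$. Let $\rho$ be restriction to this subscheme
followed by the trace along $\A^e$. Since $\Lambda$ for $q_1$ is
$\Lambda\times\A^e$, the map $\rho$ commutes with the $\tau_i$. By 1) it is an
isomorphism.
\end{Prf}

\noindent
3.2 Assume now that $S$ is smooth and connected. For $\xi\in T_sS$, differentiate
$b$ along $\xi$ in a local trivialization of $V$. The restriction
$\partial_\xi b$ of the derivative to $R_s$ does not depend on the trivialization.

\begin{Def}
The form $q$ is {\it mobile} if, for all $s\in S$ and all nonzero $u,v\in R_s$, the
linear form $\xi\mapsto\partial_\xi b(u,v)$ on $T_sS$ is nonzero.
\end{Def}

\begin{Lm}
\label{codim}
If $q$ is mobile then $S_1$ is smooth of pure codimension one, and $S_i$ has
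codimension at least $2i-1$ for $i\ge 1$.
\end{Lm}
\begin{Prf}
Near $s\in S_i$ write $V=E\oplus E^\perp$, with $E$ nondegenerate of rank $r-i$.
Then $S_i$ is the zero locus of $b|_{E^\perp}$. The differentials at $s$ of these
equations span the image of $\partial b:R_s\otimes R_s\to T^*_sS$. By mobility, the
projectivized kernel of this map misses the Segre variety
$\PP(R_s)\times\PP(R_s)$, which has dimension $2i-2$. So the map has rank at least
$2i-1$. For $i=1$ there is a single equation, and its differential is nonzero.
\end{Prf}

\begin{Pp}
\label{IC}
If $q$ is mobile and $r-\eps$ is odd, then $K(q)\la\dim S\ra$ is perverse and is the
intermediate extension of its restriction to $S_\eps$.
\end{Pp}
\begin{Prf}
Let $\bar p:\bar\Sigma\to S$ be the hypersurface $q(v)=z^2$ in the projective bundle
of lines in $V\oplus\cO$. Suppose that the differential of this equation vanishes
at a point $(s,[v:z])$. The derivatives along the fibre give $z=0$ and
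$0\ne v\in R_s$. The derivatives along $S$ then give $\partial_\xi b(v,v)=0$ for all
$\xi$, contrary to mobility. So $\bar\Sigma$ is smooth over $k$, of pure dimension
$\dim S+r-1$.

The involution $[v:z]\mapsto[-v:z]$ fixes $\bar\Sigma-\Sigma(q)=\{z=0\}$ pointwise.
Hence
$$
K(q)\la\dim S\ra=(\bar p_*\Qlb\la\dim S+r-1\ra)^-,
$$
which is self-dual by Poincar\'e duality. By Lemma~\ref{fibres} this complex
vanishes off the strata $S_\eps,S_{\eps+2},\ldots$, and on $S_i$ it is a local system
in degree $i-\dim S$. By Lemma~\ref{codim} it is perverse on $S_\eps$. On the other
strata it lies in negative perverse degrees, because $2i-1>i$ for $i\ge 2$. Apply (B)
to $Z=\bigcup_{i\ge\eps}S_i$ and $U=S_\eps$.
\end{Prf}

\Sect{4. Local description of $\Aut$}

\noindent
4.1 Let $f:S\to\Bunt_G$ be a smooth map from a connected scheme of finite type,
given by a family $(M,\cB)$. Write $\Gamma$ for the direct image along
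$S\times X\to S$. Choose a locally free subsheaf $N\subset M$ such that $M/N$ is
finite and flat over $S$, of length $r$ say, and $\HH^0(X,N_s)=0$ for all $s$.

Locally on $S$ such an $N$ exists with $r$ of either parity. For even $r$ take
$M(-D)$, with $D$ a large effective divisor. For odd $r$ take a subsheaf of colength
one in $M(-D)$.

Put $N^\vee=N^*\otimes\Omega$. Then $N\subset M\subset N^\vee$, and
$\HH^1(X,N^\vee_s)=0$ by Serre duality. Consider the vector bundles
$$
W=\Gamma(N^\vee/N),\qquad V=\Gamma(N^\vee),\qquad L=\Gamma(M/N)
$$
of ranks $2r,r,r$. Their formation commutes with base change. The form on $M$
followed by the sum of residues gives a symplectic form $(\cdot,\cdot)$ on $W$. Both
$V$ and $L$ embed in $W$ fibrewise, the former because $\HH^0(X,N_s)=0$. Both are
lagrangian: $V$ by the residue theorem, and $L$ because regular differentials have
no residues.

\begin{Def}
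A {\it chart} is a collection $(f,N,C)$, where $f,N$ are as above and $C\subset W$ is
a lagrangian subbundle complementary to both $V$ and $L$. It has {\it type} $\eps$ if
$r-\eps$ is odd.
\end{Def}

The lagrangian Grassmannian is irreducible, and transversality to a given lagrangian
is a nonempty open condition. So $C$ exists locally, and the charts of each type
cover $\Bunt_G$.

Given a chart, write $w=w_L+w_C$ according to $W=L\oplus C$, and put
$$
b(v,v')=(v_L,v'),\qquad q(v)=b(v,v)\qquad (v,v'\in V).
$$
The form $b$ is symmetric, since $0=(v,v')=(v_L,v'_C)-(v'_L,v_C)$.

\begin{Lm}
\label{chart}
1) The complex $b:V\to V^*$ represents $\RG(X,M)$, compatibly with base change, and
the pairing of its kernel with its cokernel is Serre duality. In particular,
$R_s=\HH^0(X,M_s)$, $S_i=f^{-1}({}_i\Bunt_G)$ and $\cB^2\iso(\det V)^2$.

\smallskip\noindent
2) The form $q$ is mobile.

\smallskip\noindent
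3) Let $P$ be the $\mu_2$-torsor on $S$ of square roots $\cB\iso\det V$ of the
isomorphism in 1). Over each $S_i$ we have canonically
$f^*({}_i\Aut)\iso\sgn(\Or_i)\otimes\sgn(P)$.
\end{Lm}
\begin{Prf}
1) The resolution $N^\vee\to N^\vee/M$ of $M$ shows that $\RG(X,M)$ is represented
by $V\to W/L$. The map $v\mapsto v_L$ is an isomorphism $V\iso L$, so
$W/L=L^*\iso V^*$, and the differential becomes $b$. For $u$ in the kernel
$V\cap L$ we have $u_L=u$. So $u$ pairs with the class of $w\in W$ to the sum of
residues $(u,w)$, which is the Serre pairing.

\smallskip\noindent
2) Let $s\in S_i$ and $0\ne u\in\HH^0(X,M_s)$. The obstruction to extending $u$ to
first order along $\xi$ is the image of $\xi$ under
$$
T_sS\to\HH^1(X,\mathfrak{sp}(M_s))\xrightarrow{\ a\mapsto au\ }\HH^1(X,M_s).
$$
The first arrow, the Kodaira--Spencer map, is onto because $f$ is smooth. The map of
sheaves $a\mapsto au$ is onto wherever $u\ne 0$, since the symplectic Lie algebra
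sends a nonzero vector to any given vector. Its cokernel is thus torsion, and the
second arrow is onto as well. So the $\xi$ along which $u$ extends form a subspace
of codimension $\dim\HH^1(X,M_s)=i$.

By 1), applied over the dual numbers, this subspace is the kernel of the map
$T_sS\to R_s^*$, $\xi\mapsto\partial_\xi b(u,\cdot)$. As $\dim R_s=i$, this map is
onto, and $q$ is mobile.

\smallskip\noindent
3) The map $b$ sends a frame to its dual basis. So by (\ref{det}) the identification
$(\det R)^2\iso\cA\iso(\det V)^2$ sends $\eta^2$ to $(\eta\wedge\omega)^2$, for either
orientation $\omega$. We get a map
\begin{equation}
\label{torsors}
f^*\Cov_i\times_{S_i}\Or_i\to P|_{S_i},\qquad
(\gamma,\omega)\mapsto\gamma\wedge\omega .
\end{equation}
It is $\mu_2$-equivariant in each variable, whence the assertion.
\end{Prf}

\noindent
4.2 Take a chart of type $\eps$ and put $F=K(q)\otimes\sgn(P)\la d_G\ra$. By
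Lemmas~\ref{fibres} and \ref{chart}, $F$ vanishes on $S_i$ for
$i\not\equiv\eps\pmod 2$, and for the other $i$
\begin{equation}
\label{F}
F|_{S_i}\iso f^*({}_i\Aut)\la d_G-i\ra .
\end{equation}

\begin{Pp}
\label{local}
There is a unique isomorphism $\alpha:f^*\Aut_\eps\iso F$ whose restriction to
$S_\eps$ is inverse to (\ref{F}).
\end{Pp}
\begin{Prf}
After applying $\la\dim S-d_G\ra$, both sides are intermediate extensions from
$S_\eps$. For the left side this holds because $f$ is smooth, and for the right side
by Proposition~\ref{IC}. Now use (B).
\end{Prf}

\begin{Prf}{\it of Theorem~\ref{main}}\ \
Proposition~\ref{local} gives the vanishing statement. For $i\equiv\eps\pmod 2$,
composing $\alpha$ with (\ref{F}) gives the required isomorphism $\phi_i$ on each
chart of type $\eps$. The $\phi_i$ are maps of shifted local systems, so they glue
as soon as they agree on overlaps.

\Step 1 Let $g:S'\to S$ be any map such that $fg$ is smooth. The chart pulls back to
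$S'$. Both $F$ and (\ref{F}) commute with base change, hence so does $\alpha$ by its
uniqueness, and so does $\phi_i$. It remains to show, locally on $S$, that $\phi_i$
does not depend on $C$ and $N$.

\Step 2 Fix $N$. The possible $C$ are the sections of an open subscheme $Y$ of the
lagrangian Grassmannian of $W$. The map $Y\to S$ is smooth with irreducible fibres,
and $Y$ carries a tautological chart. Its $\phi_i$ is a map between shifted local
systems pulled back from $S_i$, so it is constant along these fibres. By Step~1, all
sections $C$ give the same $\phi_i$.

\Step 3 Any two choices of $N$ contain $M(-D)$, where $D$ is the sum of the relative
divisors defined by the two maps $\det N\to\det M$. Passing if necessary to a
subsheaf of colength one in $M(-D)$, we are reduced to comparing $N$ with a subsheaf
$N_1$ of even colength. Objects attached to $N_1$ get the index 1.

Put $I=\Gamma(N/N_1)\subset L_1$. Then $W=I^\perp/I$, $L=L_1/I$ and
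$V\subset V_1\cap I^\perp$. Choose $C_1$ complementary to the three lagrangians
$V_1$, $L_1$ and $V+I$. The image $C$ of $C_1\cap I^\perp$ in $W$ is then
complementary to $L$ and $V$, and $q_1|_V=q$. By Step~2 it suffices to treat these
$C_1$ and $C$. The subbundle
$$
E=\{v\in V_1\mid v_{L_1}\in I\}
$$
is $b_1$-orthogonal to $V$, since $V\subset I^\perp$. It is complementary to $V$,
since $V\iso L_1/I$. It is nondegenerate, since the radical $\HH^0(X,M_s)$ of $q_1$
lies in $V_s$. Its rank is even.

\'Etale locally choose an orthonormal basis of $E$, with exterior product
$\omega_E$. By (\ref{torsors}), $\beta\mapsto\beta\wedge\omega_E$ identifies $P$ with
$P_1$. Together with the map $\rho$ of Lemma~\ref{fibres}, this gives an isomorphism
$F_1\iso F$ that commutes with (\ref{F}) on every stratum. Looking at $S_\eps$, we see
that it takes $\alpha_1$ to $\alpha$. Looking at $S_i$, we conclude that the two
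charts give the same $\phi_i$.
\end{Prf}

\begin{Rem}
\label{sharp}
The bound of Lemma~\ref{codim} is sharp. For $X=\PP^1$, $n=1$ and $i\ge 1$, the
$i$-th stratum consists of $\cO(i-1)\oplus\cO(-i-1)$ and has codimension $2i-1$. For
$i\ge 3$ this is less than the codimension $i(i+1)/2$ of the symmetric matrices of
corank $i$. So our families are not transversal to the rank stratification in
general.
\end{Rem}

\Sect{5. Hecke operators}

\noindent
5.1 Theorem~\ref{main} is now proved. We add one more application of
Proposition~\ref{local}.

Let $\pr:\cQ\to X\times\Bunt_G$ be the projective bundle whose fibre over
$(x,M,\cB)$ classifies $M\subset M^+\subset M(x)$ with $M^+/M$ of length one. Put
$M^-=(M^+)^\vee$, so that $M^+/M^-$ is a symplectic plane. Let $\pi:\cH\to\cQ$ be the
$\A^1$-bundle of lines $M'/M^-$ in this plane other than $M/M^-$. Each such $M'$ is
a symplectic bundle, and
$$
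\cA_{M'}\iso\cA_M\otimes(M^+/M)\otimes(M^+/M')^{-1}\iso\cA_M\otimes(M^+/M)^2,
$$
because $M^+/M'$ is dual to $M'/M^-\iso M^+/M$. So
$(M',\cB\otimes(M^+/M))$ defines a map $h:\cH\to\Bunt_G$. It is smooth, by the
symmetry between $M$ and $M'$. Set
$$
\T(\Aut_\eps)=\pr_!\pi_!h^*\Aut_\eps\la 2n+1\ra,\qquad
\St=\RG(\PP^{2n-1},\Qlb)\la 2n-1\ra .
$$
The first formula is the expression given in (\cite{L}, 9.2) for the Hecke operator
of the standard representation of the dual group. We take it as the definition.

\begin{Th}[\cite{L}, Theorem~4]
\label{hecke}
On $X\times\Bunt_G$ there is an isomorphism
$\T(\Aut_{1-\eps})\iso\St\la 1\ra\boxtimes\Aut_\eps$.
\end{Th}
\begin{Prf}
By the projective bundle formula it suffices to construct an isomorphism
\begin{equation}
\label{line}
\pi_!h^*\Aut_{1-\eps}\iso\pr^*(\Qlb\boxtimes\Aut_\eps)\la -1\ra .
\end{equation}

\Step 1 Cover $\cQ$ by smooth maps $S\to\cQ$, each equipped with a chart $(N,C)$ of
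type $\eps$ for $M$ such that $M/N$ is supported away from $x$. Over
$S'=S\times_{\cQ}\cH$ apply 4.1 to $M'$ and $N'=N\cap M^-$. We get
$$
W'=W\oplus M^+/M^-,\qquad L'=L\oplus M'/M^-,\qquad V'/V=M^+/M,
$$
and $V'$ comes from $S$. The lagrangian $C'=C\oplus M/M^-$ is complementary to $L'$
since $M'\ne M$, and to $V'$ since $V\cap C=0$. So it defines a chart of type
$1-\eps$ for $h$. The isomorphism $V'\iso L'$ extends $V\iso L$ and induces
$M^+/M\iso M'/M^-$ on the quotients. Hence $\det V'=\det V\otimes(M^+/M)$ identifies
$P'$ with $\pi^*P$.

Locally choose a basis $e_1,e_2$ of $M^+/M^-$ with $(e_1,e_2)=1$ and $e_2\in M/M^-$.
Then $S'=S\times\A^1$, where $t\in\A^1$ corresponds to the line spanned by
$e_1+te_2$. For $v\in V'$ let $ye_1+ze_2$ be its component in $M^+/M^-$. This
component contributes $y(z-ty)$ to $q'(v)$. Therefore
$$
q'_t=q'_0-ty^2,\qquad V=\{y=0\},\qquad q'_t|_V=q .
$$
On the open part $y\ne 0$ of $\Sigma(q')$ we can solve for $t$. This part is thus
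$V'-V$ over $S$, and contributes nothing by (A). The closed part is
$\Sigma(q)\times\A^1$. Restriction to it followed by the trace is an isomorphism
$\sigma:\pi_!K(q')\iso K(q)\la -1\ra$. By Proposition~\ref{local} this gives
(\ref{line}) over $S$.

\Step 2 By Step~1, both sides of (\ref{line}) are, up to a shift, intermediate
extensions of local systems on the locus $\dim\HH^0(X,M)=\eps$. So it suffices to
glue over that locus, and we follow the proof of Theorem~\ref{main}. Its Steps~1
and 2 apply because $\sigma$ commutes with base change. In its Step~3 we may take
$M/N_1$ supported away from $x$. Then the same $E$ serves for $V\subset V_1$ and for
$V'\subset V'_1$. Finally, $\sigma$ commutes with $\rho$: both composites are
restriction to $\Sigma(q)\times\A^e\times\A^1$ followed by the trace along
$\A^e\times\A^1$, where $2e$ is the rank of $E$.
\end{Prf}

\end{document}
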